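\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Unif}{\operatorname{Unif}}
\newcommand{\qh}{q_{\mathrm{hyp}}}
\newcommand{\fosd}{\succeq_{\mathrm{FOSD}}}

\title{\textbf{Nontransitive Dice and the Three-Quarters Rule for
Single-Crossing Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences over a scalar policy are single-crossing in several voter
characteristics, \citet{Gans2026} finds the exact quota that protects a given
type, and shows that with two independent characteristics stability is
guaranteed at three-quarters and at no lower quota. We give a simpler proof.
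Nontransitive dice, taken with alternating signs, serve as utility increments,
so one identity turns a cycle of dice into a cycle of votes. Two copies of any
such cycle then yield an upward shift in the electorate that lowers the unique
stable policy. All four theorems in Gans's main text are recovered at full
strength. With three or more independent characteristics, the same argument
produces reversals at quotas above three-quarters.
\end{abstract}

\section{Introduction}

If voters can be placed on one line and preferences are single-crossing along
it, a simple majority never overturns the median voter's choice
\citep{Roberts1977,GansSmart1996}. With several characteristics, the median
needs a supermajority rule. \citet{Gans2026} determines how large it must be.
A type is protected exactly when the quota is at least one minus its
half-region depth (Theorem~\ref{thm:1}). For two independent characteristics
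this gives three-quarters, and below three-quarters every policy can be
defeated (Theorem~\ref{thm:2}). These two statements make up his main result.
The first has a short proof, and the work lies in the second.

Efron's four dice suggest where to look for an easier argument. They beat one
another in a circle with probability two-thirds \citep{Gardner1970}, which is
also the vote share in Gans's four-budget cycle. Gans notes that his longer
cycles likewise share their constants with cycles of independent random
variables, but he builds and checks the voting cycles separately. The obvious
translation, which takes each die as the utility of a policy, uses one
coordinate per die and does not respect single-crossing.

Can the voting cycle nevertheless be deduced from the dice? It can, if the dice
are used as utility \emph{increments} with alternating signs
(Lemma~\ref{lem:dice}). A vote between policies two steps apart then compares
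two neighbouring dice. Only neighbours need to be independent, so one
characteristic can roll all the odd dice and the other all the even dice.
Gans's proof orders and reflects a sequence of cutoffs, calibrates two families
of project costs, excludes ties by computing residues, and evaluates four kinds
of contest. We need no ordering, reflection, calibration or residues, and one
formula covers every contest. The winning coalitions turn out to be the same as
his.

His two companion theorems also become easier. In higher dimensions
(Theorem~\ref{thm:3}), countable additivity replaces an explicit covering
lemma, and one estimate gives both the exponential rate and the comparison with
three-quarters. For comparative statics (Theorem~\ref{thm:4}), Gans uses two
different constructions, one of which requires estimates on the gaps between
cutoffs and on contests outside the cycle. We replace both with a reduction
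that never looks inside the cycle (Lemma~\ref{lem:reverse}). It works in every
dimension, and so partly answers the first of his open problems.

We draw on two bodies of work. The first is Gans's paper, whose theorem numbers
we keep. We assume none of its results, but several ideas are his: the orthant
and association arguments behind Theorem~\ref{thm:1}, Theorem~\ref{thm:4}(i)
and the upper bounds in Theorem~\ref{thm:3}, which we only condense; the use of
boxes and of antidiagonal electorates; and the tie-breaking device of
Lemma~\ref{lem:ties}, which he uses for his Proposition~3. The second concerns
nontransitive random variables. The limit $3/4$ goes back to
\citet{Usiskin1964} and \citet{Trybula1965}, and the closed form for each cycle
length to \citet{Bogdanov2010} and \citet{Komisarski2021};
\citet{VuksanovicHildebrand2021} recount the history. Our dice and their face
probabilities come from that literature \citep[see also][]{Rooney2025}, and we
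verify the one property of them that we use.

Section~\ref{sec:model} fixes notation and Section~\ref{sec:dice} passes from
dice to votes. Section~\ref{sec:main} states the main result,
Sections~\ref{sec:high} and~\ref{sec:fosd} state its companions, and
Section~\ref{sec:end} concludes. Proofs are in Appendix~\ref{app}.

\section{Model and Integer Queues}\label{sec:model}

Policies lie in $X\subseteq\mathbb R$. Types lie in
$\Theta=\prod_{d=1}^k\Theta_d$, with each $\Theta_d\subseteq\mathbb R$ closed,
and are ordered coordinatewise. Type $\theta$ has a complete, transitive
preference $\succeq_\theta$ with set of best policies $M(\theta)$. An
\emph{upper set} contains every type above any of its members, and a
\emph{lower set} is the complement of an upper set. A profile is
\emph{coordinate-wise single-crossing} (CW-SCP) if
$\{\theta:y\succ_\theta x\}$ and $\{\theta:y\succeq_\theta x\}$ are Borel upper
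sets whenever $y>x$.

An electorate is a Borel probability measure $\mu$ on $\Theta$. In the contest
$x\leftarrow y$, the challenger $y$ is \emph{backed} by the types who strictly
prefer it to $x$, and its \emph{share} is $\mu(y\succ x)$. The open core
$C_{>q}(X,\mu)$ consists of the policies against which every share is at most
$q$; these are called \emph{stable}. The closed core $C_{\ge q}(X,\mu)$
requires every share to be less than $q$.

The electorate is \emph{positively associated} if any two bounded nondecreasing
Borel functions have nonnegative covariance. Product measures have this
property \citep{EPW1967}. Applying it repeatedly to indicators, or to their
negatives, gives
\begin{equation}\label{eq:pa}
\mu(S_1\cap\dots\cap S_r)\ge\mu(S_1)\cdots\mu(S_r)
\end{equation}
for Borel sets that are all upper or all lower.

Our examples have finite menus and, with one exception, $\Theta=[0,1]^k$. Call
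a Borel utility $u$ \emph{regular} if no type is indifferent between two
policies and $u(y,\theta)-u(x,\theta)$ is strictly increasing in each
coordinate whenever $y>x$. A regular utility satisfies CW-SCP. Call a bounded,
integer-valued Borel utility $v$ on $\{0,\dots,m-1\}\times[0,1]^k$ a
\emph{queue} if each increment $v(x,\theta)-v(x-1,\theta)$ is nondecreasing in
$\theta$. It will be enough to construct queues.

\begin{lemma}\label{lem:ties}
If $v$ is a queue, then
\[
u(x,\theta)=v(x,\theta)+\frac{x\,(1+\theta_1+\dots+\theta_k)}{(k+1)m}
\]
is regular and keeps every strict preference of $v$.
\end{lemma}

\section{Nontransitive Dice and Alternating Cycles}\label{sec:dice}

\subsection{Efron's Dice as a Budget}

Subtract three from every face of Efron's dice. One die becomes identically
zero, and the others become
\[
Z_1:(-3,-3,1,1,1,1),\qquad Z_2:(-2,-2,-2,2,2,2),\qquad
Z_3:(-1,-1,-1,-1,3,3).
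\]
In the list $0,Z_1,Z_2,Z_3,0$, each entry exceeds its predecessor with
probability $2/3$. Let a household value three successive projects at $-Z_1$,
$Z_2$ and $-Z_3$, and let budget $x$ fund the first $x$ of them. The household
prefers $0$ to $1$ when $Z_1>0$, $2$ to $0$ when $Z_2>Z_1$, $1$ to $3$ when
$Z_3>Z_2$, and $3$ to $2$ when $0>Z_3$. Every budget therefore loses by
two-thirds. Up to the size of the project costs, this is Gans's spending
example.

\subsection{From Dice to Votes}

The \emph{alternating cycle} on $\{0,\dots,m-1\}$, $m\ge3$, has contests
numbered $j=0,\dots,m-1$. Contest $j$ is between policies $j-1$ and $j+1$,
where $-1$ is read as $0$ and $m$ as $m-1$. The challenger is the higher policy
if $j$ is odd and the lower one if $j$ is even. Each policy is challenged once,
and the contests form the cycle
\[
0\leftarrow2\leftarrow4\leftarrow\cdots\leftarrow5\leftarrow3\leftarrow1
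\leftarrow0,
\]
which climbs through the even policies and returns through the odd ones.

\begin{lemma}\label{lem:dice}
Let $Z_0,\dots,Z_m:[0,1]^2\to\mathbb Z$ satisfy $Z_0=Z_m=0$. Suppose $Z_j$ is a
nonincreasing function of $\theta_1$ alone for odd $j$, and a nondecreasing
function of $\theta_2$ alone for even $j$. Then
\[
v(x,\theta)=\sum_{j=0}^{x}(-1)^jZ_j(\theta)
\]
is a queue, additively separable across $\theta_1$ and $\theta_2$, and the
challenger's utility advantage in contest $j$ is $Z_{j+1}-Z_j$.
\end{lemma}

\noindent Monotonicity places no restriction on the dice, because any die can
be rolled by applying its quantile function to $1-\theta_1$ or to $\theta_2$.
On the uniform square, neighbouring dice are then independent. Thus every cycle
of integer dice that passes through a constant die gives a cycle of votes with
the same winning probabilities.

\section{The Protective Quota and Its Sharpness in Two Dimensions}
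\label{sec:main}

For $t\in\Theta$, let $O^-(t)=\{\theta:\theta\le t\}$ and
$O^+(t)=\{\theta:\theta\ge t\}$. The \emph{half-region depth} of $t$ is
$h_\mu(t)=\min\{\mu(O^-(t)),\mu(O^+(t))\}$ \citep{LPR2011}. The type $t$ is a
\emph{componentwise median} if $\mu(\theta_d\le t_d)\ge1/2$ and
$\mu(\theta_d\ge t_d)\ge1/2$ for all $d$. One always exists: the smallest
median of each marginal lies in the closed set $\Theta_d$, and these form the
\emph{lower median} $\underline t(\mu)$. The electorate is \emph{positively
orthant dependent} at $t$ if
\[
\mu(O^-(t))\ge\prod_d\mu(\theta_d\le t_d),\qquad
\mu(O^+(t))\ge\prod_d\mu(\theta_d\ge t_d).
\]
By \eqref{eq:pa}, positive association implies this. Finally, a cycle
$x_0\leftarrow x_1\leftarrow\dots\leftarrow x_\ell\leftarrow x_0$ with
$\ell\ge2$ is \emph{one-sided} if $x_0,\dots,x_\ell$ is strictly monotone. We
call its first $\ell$ contests its \emph{steps}.

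\begin{theorem}\label{thm:1}
Let $\mu$ be an electorate on $\Theta$.
\begin{enumerate}[label=(\roman*)]
\item For $t\in\Theta$ and $q\in[0,1)$, these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $q\ge1-h_\mu(t)$;
\item on every menu and under every CW-SCP profile, $\mu(y\succ x)>q$ implies
$y\succ_t x$;
\item on every nonempty finite menu and under every CW-SCP profile,
$M(t)\subseteq C_{>q}(X,\mu)$.
\end{enumerate}
They imply that defeats by shares above $q$ never cycle. If $\mu$ is positively
orthant dependent at a componentwise median $t$, then $h_\mu(t)\ge2^{-k}$, so
the conditions hold at $q=1-2^{-k}$ and every nonempty finite menu has a stable
policy at that quota.
\item Under CW-SCP and positive association, the smallest share in a one-sided
cycle with $\ell$ steps is at most the root $r_\ell\in(1/2,1)$ of $z^\ell+z=1$.
In particular, the smallest share in any three-cycle is at most
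$r_2=(\sqrt5-1)/2$, and this value is attained on $\{0,1\}^2$.
\end{enumerate}
\end{theorem}

\noindent Part~(i) holds because the voters who side with $t$ in a contest form
an upper or a lower set, and the smallest such sets are the two orthants at
$t$. It leaves open whether a lower quota might always protect some other
policy. Let $q^*(k)$ be the supremum of the quotas $q\in[1/2,1)$ at which some
CW-SCP profile on a nonempty finite menu has an empty open core under
$\Unif[0,1]^k$, and put
\[
Q_m=1-\frac1{4\cos^2(\pi/(m+2))}.
\]

\begin{theorem}\label{thm:2}
For each $m\ge3$ there is a regular utility on $\{0,\dots,m-1\}\times[0,1]^2$,
additively separable across $\theta_1$ and $\theta_2$, for which every contest
of the alternating cycle has share exactly $Q_m$ under $\Unif[0,1]^2$. Its open
core is empty at every $q<Q_m$. Moreover, $Q_m\uparrow3/4$ and $q^*(2)=3/4$.
\end{theorem}

\noindent The case $m=2n$ is Gans's Theorem~2. He treats odd $m$ in the proof
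of his Proposition~4; here parity plays no role. The proof applies
Lemma~\ref{lem:dice} to dice with faces $j$ and $j-m$, which for $m=4$ are
Efron's.

\section{Cycles in Higher Dimensions}\label{sec:high}

Do more characteristics allow stronger cycles? For $k\ge2$, let
$g(\theta)=\prod_d(1-\theta_d)$, the volume of $O^+(\theta)$ in the unit cube.
The volume $V_k(c)$ of $\{g>c\}$ falls continuously and strictly from $1$ to
$0$ on $[0,1]$. Let $c_k$ be its fixed point, and let $\qh(k)=1-c_k$.

\begin{theorem}\label{thm:3}
Consider CW-SCP profiles.
\begin{enumerate}[label=(\roman*)]
\item Under positive association, in any dimension, an alternating cycle on
$m\ge3$ ordered policies has a share of at most $Q_m<3/4$.
\item Under $\Unif[0,1]^k$, $k\ge2$, the smallest share in a one-sided cycle
has supremum $\qh(k)$ over all profiles and cycles, so $q^*(k)\ge\qh(k)$. Also
\begin{equation}\label{eq:rate}
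k!/2\le(-\ln c_k)^k\le k!.
\end{equation}
Consequently $c_k=e^{-k/e+o(k)}$, and $\qh(k)>3/4$ for $k\ge3$.
\end{enumerate}
\end{theorem}

\noindent So the dice give the strongest alternating cycles in every dimension,
but one-sided cycles overtake them from dimension three onward.

\section{Stochastic Dominance and Reversals}\label{sec:fosd}

Write $\mu'\fosd\mu$ if every bounded nondecreasing Borel function has at least
as large a mean under $\mu'$ as under $\mu$. \emph{Marginal dominance} requires
this only of functions of one coordinate. A \emph{reversal at $q$} consists of
a regular utility on a finite menu, electorates $\mu'\fosd\mu$ and policies
$b<a$ such that
\[
C_{>q}(X,\mu)=\{a\},\qquad C_{>q}(X,\mu')=\{b\},
\]
and such that, if $q>1/2$, the closed cores are these same singletons.

\begin{lemma}\label{lem:reverse}
Let $k\ge2$ and $q\in[1/2,1)$, and let $\nu$ be an electorate on $[0,1]^k$ with
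uniform marginals. If some queue has an empty open $q$-core under $\nu$, there
is a reversal at $q$ on $[0,1]^k$. If $\nu=\Unif[0,1]^k$, its electorates can
be taken to be product measures that differ in one marginal.
\end{lemma}

\noindent The idea is to put $b$ and $a$ between two copies of the queue.
Policies in either copy eliminate one another. The lower copy is made to
challenge $b$, and the upper copy to challenge $a$, with share exactly $q$. A
slight downward shift then eliminates $b$, and a slight upward shift eliminates
$a$.

\begin{theorem}\label{thm:4}
Consider CW-SCP profiles on nonempty finite menus.
\begin{enumerate}[label=(\roman*)]
\item Let $q\ge1-2^{-k}$. Among electorates that are positively orthant
dependent at their lower medians, $\min M(\underline t(\mu))$ and
$\max M(\underline t(\mu))$ are stable and weakly rise under marginal
dominance. A singleton open core therefore cannot fall.
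\item For $k=2$ and each $q\in[1/2,3/4)$, there is a reversal at $q$ whose
electorates are product measures that differ in one marginal. The same holds
for $k\ge3$ and each $q\in[1/2,\qh(k))$.
\item If dependence is unrestricted, there is a reversal with $k=2$ at each
$q\in(1/2,1)$.
\end{enumerate}
\end{theorem}

\noindent The second sentence of part~(ii) goes beyond Gans's statement. He
asks whether, for $k\ge3$, independent or positively associated electorates
admit reversals at quotas in $[3/4,1-2^{-k})$. They do, throughout the nonempty
interval $[3/4,\qh(k))$.

\section{Concluding Remarks}\label{sec:end}

The three-quarters threshold for voting and the three-quarters threshold for
dice agree because an alternating sum converts one kind of cycle into the
other. The failure of comparative statics below that threshold needs no further
calculation, since any queue with an empty core on the uniform cube produces a
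reversal. For $k\ge3$, we have not determined $q^*(k)$, nor whether reversals
persist all the way up to $1-2^{-k}$.

\appendix
\section{Appendix: Proofs}\label{app}

\subsection*{Proof of Lemma \ref{lem:ties}}
\begin{proof}
For $y>x$, the difference $u(y,\theta)-u(x,\theta)$ is the nondecreasing
integer $v(y,\theta)-v(x,\theta)$ plus a strictly increasing term with values
in $(0,1)$. It is therefore strictly increasing, never zero, and of the same
sign as that integer when the integer is nonzero.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:dice}}
\begin{proof}
Each increment $(-1)^jZ_j$ is a nondecreasing integer-valued function of one
coordinate, so $v$ is a separable queue. Since $Z_0=Z_m=0$, the defining sum
has the same value at $-1$ as at $0$, and at $m$ as at $m-1$. Hence, for every
$0\le j\le m-1$,
\[
v(j+1,\cdot)-v(j-1,\cdot)=(-1)^{j+1}(Z_{j+1}-Z_j).
\]
The sign $(-1)^{j+1}$ is positive exactly when the higher policy is the
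challenger.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:1}}
\begin{proof}
\emph{Step 1 (Part (i)).}
Call a Borel set \emph{monotone} if it is upper or lower. Both orthants at $t$
are monotone, and every monotone set containing $t$ contains one of them. So
(a) says that every monotone set containing $t$ has mass at least $1-q$.

Under CW-SCP the set $\{\theta:x\succeq_\theta y\}$ is monotone. Thus (a) gives
(b), which in turn gives (c) and acyclicity. Conversely, given a monotone
$S\ni t$, take two policies, with $x>y$ if $S$ is upper and $x<y$ otherwise.
Let the types in $S$ strictly prefer $x$ and the rest strictly prefer $y$. This
profile is CW-SCP and $M(t)=\{x\}$, so (c) gives $\mu(S)\ge1-q$, which is (a).

At a componentwise median, orthant dependence bounds the mass of each orthant
below by a product of $k$ factors, each at least $1/2$. On a nonempty finite
menu $M(t)\neq\emptyset$, so (c) supplies a stable policy.

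\emph{Step 2 (Part (ii)).}
Let $z$ be the smallest share. The sets of backers of the $\ell$ steps are all
upper or all lower, so by \eqref{eq:pa} a mass of at least $z^\ell$ backs every
step. By transitivity these types oppose the closing challenge. Hence
$z^\ell+z\le1$, that is, $z\le r_\ell$. Both cyclic orientations of three
policies are one-sided. For attainment, let $\theta_1,\theta_2\in\{0,1\}$ be
independent, each zero with probability $r_2$, and give $\{0,1,2\}$ the
increments $3\theta_1-1$ and $3\theta_2-1$. The shares in
$2\leftarrow1\leftarrow0\leftarrow2$ are $r_2$, $r_2$ and $1-r_2^2=r_2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:2}}
\begin{proof}
\emph{Step 1 (The dice).}
Take any $p_0,\dots,p_m\in[0,1]$ with $p_0=0$ and $p_m=1$. Die $j$ will show
its low face $j-m$ with probability $p_j$, and its high face $j$ otherwise.
Explicitly, $Z_0=Z_m=0$ and, for $0<j<m$,
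\begin{equation}\label{eq:dice}
Z_j=j-m\,\ind\{w_j<p_j\},\qquad
w_j=\begin{cases}1-\theta_1,&j\text{ odd},\\ \theta_2,&j\text{ even}.\end{cases}
\end{equation}
The difference $Z_{j+1}-Z_j$ is $1-m<0$ when die $j$ is high and die $j+1$ is
low, and is $1$ or $1+m$ otherwise. Neighbouring dice are independent, so
Lemmas~\ref{lem:dice} and~\ref{lem:ties} give a regular, separable utility in
which contest $j$ has share $1-(1-p_j)p_{j+1}$.

\emph{Step 2 (Equal shares).}
Put $\gamma=\pi/(m+2)$ and $s_j=\sin j\gamma$, so that $s_0=s_{m+2}=0$ and
$s_1,\dots,s_{m+1}>0$. Then $p_j=s_j/(s_j+s_{j+2})$ is admissible in Step~1.
Since $s_j+s_{j+2}=2s_{j+1}\cos\gamma$,
\begin{equation}\label{eq:equal}
(1-p_j)\,p_{j+1}
=\frac{s_{j+2}}{2s_{j+1}\cos\gamma}\cdot\frac{s_{j+1}}{2s_{j+2}\cos\gamma}
=1-Q_m\qquad(0\le j<m).
\end{equation}
Every policy is thus challenged with share $Q_m$, and $Q_m\uparrow3/4$ as
$\gamma\downarrow0$. Hence $q^*(2)\ge3/4$, and Theorem~\ref{thm:1}(i) gives the
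reverse inequality.\footnote{The sines are needed only for the exact shares.
For $q^*(2)=3/4$ alone, take $p_j=j/m$. Then $(1-p_j)p_{j+1}\le(1+1/m)^2/4$,
because the two factors sum to $1+1/m$.}
\end{proof}

\subsection*{Proof of Theorem \ref{thm:3}}
\begin{proof}
\emph{Step 1 (Part (i)).}
Label the policies $0,\dots,m-1$. Set $A_0=\emptyset$ and $A_m=\Theta$. For
$0<j<m$, let $A_j$ be $\{\theta:j\succ_\theta j-1\}$ if $j$ is odd, and the
complement of that set if $j$ is even. By transitivity, a type in
$A_j^c\cap A_{j+1}$ weakly prefers the lower policy of contest $j$ if $j$ is
odd, and strictly prefers the higher one if $j$ is even. In neither case does
it back the challenger. The sets $A_j^c$ and $A_{j+1}$ are both lower or both
upper, so by \eqref{eq:pa} the share is at most $1-(1-\mu(A_j))\mu(A_{j+1})$.
With $p_j$ as in \eqref{eq:equal}, take the largest $j<m$ such that
$\mu(A_j)\le p_j$; the index $0$ qualifies. Then $\mu(A_{j+1})\ge p_{j+1}$, so
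this contest has share at most $Q_m$.

\emph{Step 2 (Part (ii): the supremum).}
Suppose every share in a cycle with $x_0>\dots>x_\ell$ is at least $1-p$. The
types who do not back a given step form an upper set of volume at most $p$, and
such a set misses $\{g>p\}$. So the types in $\{g>p\}$ back every step and
oppose the closing challenge. Hence $V_k(p)\le p$, that is, $p\ge c_k$. For
increasing cycles, use lower sets and $\prod_d\theta_d$ instead.

Conversely, let $c_k<p<1$. The countably many boxes $O^+(a)$ with $a$ rational
and $g(a)<p$ cover $\{g<p\}$, whose volume $1-V_k(p)$ exceeds $1-p$. So
finitely many of them, $B_1,\dots,B_s$ with $s\ge2$, have a union of volume
above $1-p$. Give $\{0,\dots,s\}$ the increments $(s+1)\ind_{B_j}-1$. In this
queue, $j-1$ is strictly preferred to $j$ outside $B_j$, and $s$ to $0$ on the
union. This is a one-sided cycle through all policies with every share above
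$1-p$.

\emph{Step 3 (Part (ii): the rate).}
Let $\lambda=-\ln c_k$. The variable $-\ln g$ is a sum of $k$ independent unit
exponentials, so $V_k(e^{-\lambda})=e^{-\lambda}\sum_{j\ge k}\lambda^j/j!$. The
fixed-point equation therefore reads $\sum_{j\ge k}\lambda^j/j!=1$. The first
term is at most $1$, so $\lambda\le(k!)^{1/k}\le(k+1)/2$ by the
arithmetic--geometric mean inequality. Each later term is then at most half its
predecessor, so the first term is at least $1/2$. This proves \eqref{eq:rate},
and $(k!)^{1/k}\sim k/e$ gives the rate. It also gives $\lambda\ge1$, so
$\qh(k)>1/2$ and Step~2 yields $q^*(k)\ge\qh(k)$. For $k\ge3$ we have
$k!/2\ge3^{k-2}\ge3^{k/3}$, so $\lambda\ge3^{1/3}>1.4>\ln4$ and $c_k<1/4$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:reverse}}
\begin{proof}
\emph{Step 1 (The menu).}
Let $v$ be the queue, and let the integer $K$ exceed every
$|v(y,\theta)-v(x,\theta)|$. Form the menu $L<b<a<H$, where $L$ and $H$ are
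copies of the original menu and carry its increments. The three remaining
increments are $\pm K$ from the top of $L$ to $b$, $\pm4K$ from $b$ to $a$, and
$\pm K$ from $a$ to the bottom of $H$. Their signs are positive exactly when
$\theta_1>q$, $\theta_2>1/2$ and $\theta_1>1-q$, respectively. This is a queue,
and we make it regular by Lemma~\ref{lem:ties}.

By the choice of $K$, the first sign decides every contest between $L$ and $b$,
the third every contest between $a$ and $H$, and the second every contest
between $L\cup\{b\}$ and $\{a\}\cup H$.

\emph{Step 2 (The shift).}
Draw $\theta$ from $\nu$ and, independently with probability $\varepsilon>0$,
reset $\theta_1$ to $0$. Call the resulting law $\mu$. Define $\mu'$ by
resetting to $1$ instead. Then $\mu'\fosd\mu$. If $\nu$ is a product measure,
so are $\mu$ and $\mu'$, and only their first marginals differ.

For small $\varepsilon$, each policy in $L$ or $H$ still loses within its own
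copy by more than $q$ in both electorates. Contests between $L\cup\{b\}$ and
$\{a\}\cup H$ split evenly, so they eliminate nothing under the open rule, nor
under the closed rule if $q>1/2$. The remaining challenges to $b$ and $a$ have
the shares
\[
\begin{array}{c|cc}
 & L\text{ against }b & H\text{ against }a\\ \hline
\mu & (1-\varepsilon)q+\varepsilon & (1-\varepsilon)q\\
\mu' & (1-\varepsilon)q & (1-\varepsilon)q+\varepsilon
\end{array}
\]
Since $(1-\varepsilon)q<q<(1-\varepsilon)q+\varepsilon$, the core is $\{a\}$
under $\mu$ and $\{b\}$ under $\mu'$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:4}}
\begin{proof}
\emph{Step 1 (Part (i)).}
Stability follows from Theorem~\ref{thm:1}(i). Marginal dominance lowers each
marginal distribution function, so the lower medians before and after satisfy
$t\le t'$. We now use the standard argument of \citet{MilgromShannon1994}.
Suppose $x\in M(t)$, $x'\in M(t')$ and $x>x'$. By CW-SCP, $x\succeq_t x'$ gives
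$x\succeq_{t'}x'$, and $x'\succeq_{t'}x$ gives $x'\succeq_t x$. So
$x\in M(t')$ and $x'\in M(t)$, and neither the minimum nor the maximum can
fall.

\emph{Step 2 (Parts (ii) and (iii)).}
For (ii), apply Lemma~\ref{lem:reverse} to the queues built for
Theorems~\ref{thm:2} and~\ref{thm:3}(ii). For (iii), use the queue of the dice
\eqref{eq:dice} with $p_j=j/m$, and let $\nu$ be uniform on the segment
$\theta_1+\theta_2=1$. There every $w_j$ equals $\theta_2$, so the challenger
in contest $j$ is backed unless $j/m\le\theta_2\le(j+1)/m$. The open core is
empty once $1-1/m>q$, and Lemma~\ref{lem:reverse} applies.
\end{proof}

\end{document}
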